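\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\comod}{comod}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\uaut}{\underline{\rm aut}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cotens}{\mathbin{\square}}
\numberwithin{equation}{section}

\title[Quantum-symmetric equivalence is undecidable]{Quantum-symmetric equivalence of noetherian Artin--Schelter regular algebras is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every finitely presented algebra $\Lambda$ we attach two noetherian Artin--Schelter regular domains, generated in degree one, which are quantum-symmetrically equivalent exactly when $\Lambda\neq0$. Hence no algorithm decides whether two such algebras are quantum-symmetrically equivalent, or whether one is a 2-cocycle twist of the other. This holds over every field, and in characteristic zero it holds in a single global dimension. Both problems are also undecidable for finite-dimensional Koszul algebras. We further show that Manin's universal quantum group of a noetherian Artin--Schelter regular algebra can have an unsolvable word problem.
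\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A noncommutative projective space often has very few automorphisms, and most of its symmetry becomes visible only when groups are replaced by Hopf algebras. Manin \cite{Manin} collected all such symmetries of a graded algebra into one object.

\begin{defn}
Let $A$ be a locally finite graded algebra. Its \emph{universal quantum group} $\uaut^r(A)$ is the Hopf algebra with a grading-preserving right coaction on $A$ such that every grading-preserving right coaction of a Hopf algebra $H$ on $A$ is induced by a unique Hopf algebra map $\uaut^r(A)\to H$.
\end{defn}

Huang, Nguyen, Ure, Vashaw, Veerapen and Wang proposed to organize graded algebras by means of these quantum groups.

\begin{defn}[{\cite[Definition A]{HNUVVW}}]
Two connected graded algebras $A$ and $B$, finitely generated in degree one, are \emph{quantum-symmetrically equivalent} if some monoidal equivalence $\comod(\uaut^r(A))\to\comod(\uaut^r(B))$ takes the comodule algebra $A$ to the comodule algebra $B$.
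\end{defn}

The main goal of this program is to describe the equivalence classes \cite[Goal B]{HNUVVW}. The algebras of most interest are the Artin--Schelter (AS) regular ones \cite{AS}, which are the coordinate rings of noncommutative projective spaces. The known results are encouraging. By work of Raedschelders and Van den Bergh \cite{RVdB}, completed in \cite{HNUVVW}, the Koszul AS-regular algebras of a given global dimension make up exactly one class. A 2-cocycle twist never changes the class \cite[Theorem C]{HNUVVW}, and neither does a graded Morita equivalence of $m$-homogeneous algebras \cite{HNVVW1}. For superpotential algebras satisfying a traceability condition, equivalence amounts to the non-vanishing of an explicit bi-Galois object, which has been tested by computer in examples \cite{HNVVW2}.

It is therefore natural to look for a criterion that decides quantum-symmetric equivalence, at least for AS-regular algebras with good ring-theoretic properties. We prove that no effective criterion exists.

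\begin{thm}\label{main}
Let $\kk$ be any field. From a finite presentation of a $\kk$-algebra $\Lambda$ one can explicitly construct two connected graded algebras $A(0)$ and $A(1)$, generated in degree one, with the following properties.
\begin{enumerate}
\item Both are iterated Ore extensions of the same graded polynomial ring by three commuting locally nilpotent derivations. They are noetherian, AS-regular, Auslander regular and Cohen--Macaulay domains. They have the same Hilbert series and the same global dimension, which equals their Gelfand--Kirillov dimension. In positive characteristic they are finite over their centers.
\item The following are equivalent:
\begin{itemize}
\item[(i)] $\Lambda\neq0$;
\item[(ii)] $A(1)$ is isomorphic to a 2-cocycle twist of $A(0)$;
\item[(iii)] $A(0)$ and $A(1)$ are quantum-symmetrically equivalent.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{Cor}\label{undec}
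Over any field, no algorithm decides whether two noetherian AS-regular domains generated in degree one are quantum-symmetrically equivalent, and no algorithm decides whether one is a 2-cocycle twist of the other.

In characteristic zero this remains true in one fixed global dimension. More precisely, for every recursively enumerable set $\mathcal S\subseteq\mathbb Z$ there are two families $A_\lambda$ and $B_\lambda$ of such algebras, of constant global dimension and Hilbert series and with structure constants in $\mathbb Z[\lambda]$, such that for $n\in\mathbb Z$ the algebras $A_n$ and $B_n$ are quantum-symmetrically equivalent if and only if $n\notin\mathcal S$.
\end{Cor}

We obtain the same undecidability for finite-dimensional Koszul algebras, for Koszul algebras of finite global dimension, and for $m$-homogeneous algebras for each $m\ge2$ (Theorem \ref{koszul}). Thus the classification of Koszul AS-regular algebras marks a sharp boundary: if either of its two hypotheses is dropped, the problem becomes unsolvable, even for noetherian algebras. In contrast, graded Morita equivalence is decidable over $\overline{\mathbb Q}$ (Proposition \ref{morita}).

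Our construction also bears on the question of how far $\uaut^r(A)$ inherits the good behavior of $A$ (see \cite[Introduction]{HNUVVW}). We find a noetherian AS-regular algebra whose universal quantum group has an unsolvable word problem (Corollary \ref{word}).

The closest earlier results concern graphs. Using a theorem of Slofstra \cite{Slofstra}, Atserias et al.\ \cite{AMRSSV} showed that quantum isomorphism of finite graphs is undecidable. Brannan et al.\ \cite{BCEHPSW} expressed that relation through bi-Galois objects; see \cite{DS} for further undecidable properties of quantum automorphism groups of graphs. From this work we borrow the idea of comparing a homogeneous linear system with an inhomogeneous one by means of a central element. For graded algebras, undecidability goes back to Anick's work on Hilbert series \cite{Anick}. Our situation differs from both. The Hilbert series and the global dimension of our algebras are known in advance, and the computation has to take place in a Hopf algebra coacting on a regular domain of polynomial growth.

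Here is the mechanism. The enveloping algebra of a very large Lie algebra can coact on a small algebra by translations $h\mapsto h\otimes1+\sum_jz_j\otimes\xi_j$. Such a coaction involves the $\xi_j$ only through the generic combination $\sum_j z_j\xi_j$ and its derivatives. We choose operators $\xi_j$ for which these combinations generate a nilpotent algebra, while suitable products of the $\xi_j$ themselves generate $\Lambda$. Two commuting copies of these operators turn the two-sided ideal of relations of $\Lambda$ into a finite linear system, as in Mihailova's construction for groups \cite{Mihailova}.

Section \ref{sect:stable} contains generalities on monoidal equivalences. We construct the algebras in Section \ref{sect:algebras} and the 2-cocycle in Section \ref{sect:cocycle}. In Section \ref{sect:converse} we show that every equivalence yields a solution of the linear system. The main results are deduced in Section \ref{sect:proof}.

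\subsection*{Conventions}
We work over a field $\kk$, and functors are $\kk$-linear. Algebras are unital, and $\Lambda$ may be the zero ring. Antipodes are not assumed to be bijective. Coactions on graded algebras are right coactions that preserve the grading, and we use Sweedler notation. The input of a decision problem is a pair of finite presentations with coefficients in the prime field, unless stated otherwise.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subspaces preserved by monoidal equivalences}\label{sect:stable}

A \emph{right 2-cocycle} on a Hopf algebra $H$ is a convolution invertible map $\sigma:H\otimes H\to\kk$ with
\[
\sum\sigma(a_1b_1,c)\sigma(a_2,b_2)=\sum\sigma(a,b_1c_1)\sigma(b_2,c_2),\qquad \sigma(a,1)=\sigma(1,a)=\varepsilon(a).
\]
If $H$ coacts on $A$, the \emph{2-cocycle twist} $A_\sigma$ is the graded space $A$ with product $a\cdot_\sigma b=\sum a_0b_0\sigma(a_1,b_1)$. It is the image of $A$ under a monoidal equivalence $\comod(H)\to\comod(H^\sigma)$. If $A$ is connected graded and finitely generated in degree one, then so is $A_\sigma$, and the two algebras are quantum-symmetrically equivalent \cite[Theorem C]{HNUVVW}.

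Let $A$ and $B$ be connected graded algebras, finitely generated in degree one, with coactions of Hopf algebras $H$ and $K$. We say that a monoidal equivalence $F:\comod(H)\to\comod(K)$ \emph{carries $A$ to $B$} if $F(A)=\bigoplus_nF(A_n)$ is isomorphic to $B$ as a graded comodule algebra.

A quantum-symmetric equivalence carries $A$ to $B$ in this graded sense. Indeed, the grading of $B$ is induced by a Hopf algebra map $\uaut^r(B)\to\kk\mathbb Z$, so every subcomodule of $B$ is a graded subspace. Thus $F(A_{\ge1})$ is a graded ideal of codimension one, and so equals $B_{\ge1}$. Then $F(A_1)$ is a graded complement to $(B_{\geq1})^2=B_{\ge2}$ in $B_{\ge1}$, and so equals $B_1$.

For the rest of this section, suppose that $F$ carries $A$ to $B$. Put $V=A_1$, and identify $F(V^{\otimes n})$ with $B_1^{\otimes n}$. Subspaces $L\subseteq V^{\otimes n}$ and $L'\subseteq B_1^{\otimes n}$ are called \emph{matched} if $L$ is a subcomodule and $F(L)=L'$. For example, the spaces of degree $n$ relations of $A$ and $B$ are matched. Sums, intersections and tensor products of matched subspaces are again matched.

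For $L\subseteq V^{\otimes n}$ and $X\subseteq V^{\otimes(n-1)}$, let $\supp_X(L)$ be the smallest subspace $Y\subseteq V$ such that
\begin{equation}\label{eq:supp}
L\subseteq X\otimes V+V^{\otimes(n-1)}\otimes Y.
\end{equation}
We write $\supp(L)$ when $X=0$.

\begin{lemma}\label{support}
If $(L,L')$ and $(X,X')$ are matched, then so are $\supp_X(L)$ and $\supp_{X'}(L')$.
\end{lemma}

\begin{proof}
Put $C=V^{\otimes(n-1)}/X$. The space $\supp_X(L)$ is the image of $C^*\otimes L\to C^*\otimes C\otimes V\to V$. This map is colinear when $C^*$ is made a comodule using the antipode. Hence $\supp_X(L)$ is the smallest \emph{subcomodule} $Y$ satisfying \eqref{eq:supp}. The same holds over $K$, and $F$ preserves this description.
\end{proof}

\begin{lemma}\label{galois}
There are a nonzero algebra $T$ and an injective graded algebra map $\theta:B\to A\otimes T$ with the following property. For all matched $L\subseteq A_1$ and $L'\subseteq B_1$, the map $\theta$ induces an isomorphism of right $T$-modules $L'\otimes T\to L\otimes T$.
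\end{lemma}

\begin{proof}
By Schauenburg's theorem \cite[\S5]{Schauenburg}, $F$ is monoidally isomorphic to the cotensor product $-\cotens_HT$ with a bi-Galois object $T$. Let $\theta$ be the inclusion $B\cong A\cotens_HT\subseteq A\otimes T$. For any comodule $L$, the Galois isomorphism $T\otimes T\cong H\otimes T$ gives
\[
(L\cotens_HT)\otimes T\cong L\cotens_H(H\otimes T)\cong L\otimes T.
\]
This composite is the right $T$-linear extension of the inclusion of $L\cotens_HT$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regular algebras attached to a presentation}\label{sect:algebras}

Fix a presentation
\[
\Lambda=\kk\langle a_1,\dots,a_s\rangle/(r_1,\dots,r_t)
\]
and an integer $\ell\ge3$ such that $\ell\ge3\deg r_k$ for all $k$. We use the alphabet $\Xi=\{0,\dots,s\}\times\{1,2,3\}$. Let $\Omega$ be the set of words in $\Xi$ of length at most $\ell$, including the empty word $1$. For $0\le i\le s$, put
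\[
U_i=(i,1)(i,2)(i,3)\in\Omega.
\]
For $\delta\in\{0,1\}$, we construct $A(\delta)$ in four steps.

\smallskip
\noindent\textbf{Step 1: two differential modules.}
For $\alpha=1,2$, let $P_\alpha=\kk[z_{\alpha j},\dot z_{\alpha j}:j\in\Xi]$, where $\deg z_{\alpha j}=1$ and $\deg\dot z_{\alpha j}=2$. Let $D_\alpha$ be the derivation with $D_\alpha z_{\alpha j}=\dot z_{\alpha j}$ and $D_\alpha\dot z_{\alpha j}=0$.

Let $J_\alpha$ be the free $P_\alpha$-module on symbols $e_w=e_w^{(0)}$ for $w\in\Omega$, together with symbols $e_w^{(i)}$ for $|w|=\ell$ and $1\le i\le8$. Extend $D_\alpha$ to $J_\alpha$ by the Leibniz rule and
\begin{equation}\label{eq:J}
D_\alpha e_w=\sum_{j\in\Xi}z_{\alpha j}e_{jw}\quad(|w|<\ell),\qquad
D_\alpha e_w^{(i)}=e_w^{(i+1)}\quad(|w|=\ell),
\end{equation}
where $e_w^{(9)}=0$. Descending induction on $|w|$ gives $D_\alpha^{2(\ell-|w|)+9}e_w=0$.

Put $P=P_1\otimes P_2$ and $J=J_1\otimes J_2$, with $D_\alpha$ acting on the $\alpha$th factor. Give $e_w^{(i)}\otimes e_{w'}^{(i')}$ the degree $1+i+i'$. We write $x(w,w')=e_w\otimes e_{w'}$, and extend this notation bilinearly to the span of $\Omega$.

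\smallskip
\noindent\textbf{Step 2: the linear system.}
Take a symbol $y$ of degree one with $D_1y=D_2y=0$. Define elements of $J\oplus Py$ by
\begin{equation}\label{eq:p}
\begin{aligned}
p_0^\delta&=x(U_0,U_0)-\delta y,\\
p_i^\delta&=x(U_i,1)-x(1,U_i)&&(1\le i\le s),\\
p_{s+k}^\delta&=x\big(r_k(U_1,\dots,U_s),1\big)&&(1\le k\le t).
\end{aligned}
\end{equation}
Fix a letter $*\in\Xi$ and put $n=2\ell+10$, so that $D_2^n(z_{2*}p_k^\delta)=0$ for all $k$. Take symbols $v_k^{(i)}$ of degree $i+1$ for $0\le k\le s+t$ and $0\le i<n$, and write $v_k=v_k^{(0)}$. With $v_k^{(n)}=0$, put
\begin{equation}\label{eq:v}
D_1v_k^{(i)}=D_2^i(z_{2*}p_k^\delta),\qquad D_2v_k^{(i)}=v_k^{(i+1)}.
\end{equation}
This is the only place where the operators depend on $\delta$.

\smallskip
\noindent\textbf{Step 3: auxiliary variables.}
Let $Y_1$ and $Y_2$ be disjoint finite sets, whose sizes are fixed below. For $b\in Y_1\cup Y_2$, take symbols $b$ and $b^+$ of degrees one and two. Put $D_\alpha b=b^+$ if $b\in Y_\alpha$, and let all other values of $D_1,D_2$ on these symbols be zero.

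Let $N$ be the direct sum of $J$ and the free $P$-module on the symbols $y,v_k^{(i)},b,b^+$. The Leibniz rule extends $D_1$ and $D_2$ to $N$. They are locally nilpotent of degree one, and they commute by the choice of $n$.

\smallskip
\noindent\textbf{Step 4: the Ore extension.}
Let $\dot N=\{\dot f:f\in N\}$ be a copy of $N$, with the same $P$-module structure and operators $D_1,D_2$, and with degrees raised by one. Put
\[
R=\Sym_P(N\oplus\dot N).
\]
This is a polynomial ring over $\kk$. Its \emph{variables} are those of $P$ and the chosen basis elements of $N$ and $\dot N$. The operators $D_1,D_2$ extend to derivations of $R$. Let $D_0$ be the $P$-linear derivation with $D_0f=\dot f$ and $D_0\dot f=0$ for $f\in N$. The three derivations commute, and we define
\[
A(\delta)=R[h_0;D_0][h_1;D_1][h_2;D_2].
\]
Here the $h_\alpha$ have degree one, commute with each other, and satisfy $[h_\alpha,f]=D_\alpha f$ for $f\in R$.

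Let $A^\flat(\delta)$ be the algebra obtained when $Y_1=Y_2=\varnothing$, and let $\kappa-1$ be its number of variables, counting the $h_\alpha$. We complete the definition of $A(\delta)$ by requiring
\[
|Y_1|=2\kappa,\qquad |Y_2|=\kappa.
\]

\begin{proposition}\label{regular}
The algebras $A(0)$ and $A(1)$ are generated in degree one and have the properties in Theorem \ref{main}(1). The algebra $A^\flat(\delta)$ is generated in degree one and has global dimension $\kappa-1$.
\end{proposition}

\begin{proof}
Every variable of $R$ is obtained from one of degree one by applying the $D_\alpha$, so these algebras are generated in degree one. They are graded iterated Ore extensions of $\kk$. Hence they are noetherian domains with a basis of ordered monomials, and their global and Gelfand--Kirillov dimensions equal the number of variables. Graded Ore extensions preserve AS-regularity \cite{AST}, and they preserve the property of being Auslander regular and Cohen--Macaulay \cite{LS}.

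In characteristic $p$, the $p$th powers of the variables of $R$ are central. For large $e$ the derivation $D_\alpha^{p^e}$ kills every variable, so $h_\alpha^{p^e}$ is central too.
\end{proof}

We next record the quadratic relations. The space $V=A(\delta)_1$ does not depend on $\delta$. Its basis $\mathcal B$ consists of $h_0,h_1,h_2$ and the variables of $R$ of degree one. The latter span $Z=Z_0\oplus Z_1\oplus Z_2$, where $Z_\alpha$ is spanned by the $z_{\alpha j}$ for $\alpha=1,2$, and $Z_0$ is spanned by the elements $x(w,w')$, $y$, $v_k$ and $b$. For $\alpha=1,2$, put $V_\alpha=\kk h_\alpha\oplus Z_\alpha$.

For $f\in\mathcal B\cap Z$, the element $D_\alpha f$ is a variable of degree two exactly in the following cases:
\begin{equation}\label{eq:nonedges}
\begin{array}{ll}
\alpha=0:&f\in Z_0;\\
\alpha=1:&f\in Z_1,\ \text{ or } f\in Y_1,\ \text{ or } f=x(w,w')\text{ with }|w|=\ell;\\
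\alpha=2:&f\in Z_2,\ \text{ or } f\in Y_2,\ \text{ or } f=x(w,w')\text{ with }|w'|=\ell,\ \text{ or } f=v_k.
\end{array}
\end{equation}
Each variable of degree two arises exactly once in this way. In all other cases $D_\alpha f\in\Sym^2Z$.

Let $\Gamma$ be the graph on $\mathcal B$ in which all pairs of distinct elements are adjacent, except for the pairs $\{h_\alpha,f\}$ in \eqref{eq:nonedges}. The monomial basis of $A(\delta)_2$ shows that
\[
I(\delta)=\ker\big(V\otimes V\to A(\delta)_2\big)
\]
has a basis indexed by the edges of $\Gamma$. The basis element of an edge $\{e,f\}$ is the commutator $[e,f]=e\otimes f-f\otimes e$, with the following exceptions:
\begin{equation}\label{eq:rels}
\begin{gathered}
[h_1,x(w,w')]-\sum_jz_{1j}\otimes x(jw,w')\quad(|w|<\ell),\\
[h_2,x(w,w')]-\sum_jz_{2j}\otimes x(w,jw')\quad(|w'|<\ell),\qquad
[h_1,v_k]-z_{2*}\otimes p_k^\delta.
\end{gathered}
\end{equation}
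We write $Q(\delta)=\kk\langle V\rangle/(I(\delta))$. This algebra agrees with $A(\delta)$ in degrees at most two.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{2-cocycles via central extensions}\label{sect:cocycle}

Throughout this section we assume that $\Lambda\ne0$. We first construct operators that solve the system \eqref{eq:p}.

For $0\le i\le s$, let $E_i$ be a vector space with basis $\epsilon_{i1},\epsilon_{i2},\epsilon_{i3}$. Identify $\bigwedge^3E_i$ with $\kk$ by means of $\epsilon_{i1}\wedge\epsilon_{i2}\wedge\epsilon_{i3}$. Put
\[
E=\kk\omega\oplus\kk\omega_0\oplus\bigoplus_{i=0}^s\Big(E_i\oplus{\textstyle\bigwedge^2}E_i\Big).
\]
Let $M_1=E\otimes\Lambda$ and $M_2=\Lambda\otimes E$ be the free right and left $\Lambda$-modules on $E$. For $i\ge1$, let $\omega_i$ denote $\omega a_i$ in $M_1$ and $a_i\omega$ in $M_2$. For $j=(i,q)\in\Xi$, define a $\Lambda$-linear operator $\xi_{\alpha j}$ on $M_\alpha$ by
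\[
\omega\mapsto\epsilon_{iq},\qquad
f\mapsto\epsilon_{iq}\wedge f\quad(f\in E_i),\qquad
f\mapsto(\epsilon_{iq}\wedge f)\,\omega_i\quad(f\in{\textstyle\bigwedge^2}E_i),
\]
and let it vanish on the other summands of $E$. For a word $w=j_1\cdots j_k$, write $w(\xi_\alpha)=\xi_{\alpha j_1}\cdots\xi_{\alpha j_k}$. Then
\begin{equation}\label{eq:U}
U_i(\xi_\alpha)\,\omega=\omega_i\qquad(0\le i\le s).
\end{equation}

\begin{lemma}\label{nilpotent}
The operator $\nabla_\alpha=D_\alpha\otimes\id+\sum_jz_{\alpha j}\otimes\xi_{\alpha j}$ on $P_\alpha\otimes M_\alpha$ satisfies $\nabla_\alpha^9(1\otimes M_\alpha)=0$.
\end{lemma}

\begin{proof}
Put $X=\sum_jz_{\alpha j}\otimes\xi_{\alpha j}$ and $\dot X=\sum_j\dot z_{\alpha j}\otimes\xi_{\alpha j}$. A product of three factors from $\{X,\dot X\}$ sends $1\otimes\omega$ to $\sum_i d_i\otimes\omega_i$. Here $d_i$ is a $3\times3$ determinant, each column of which is either $(z_{\alpha(i,q)})_q$ or $(\dot z_{\alpha(i,q)})_q$. Two columns coincide, so $d_i=0$.

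Both operators kill $\omega_0$. Moreover, each summand of $E$ is taken by zero, one or two factors into the submodule generated over $P_\alpha$ and $\Lambda$ by $\omega$ and $\omega_0$. Hence every product of five factors vanishes.

We have $[D_\alpha,X]=\dot X$ and $[D_\alpha,\dot X]=0$. So on $1\otimes M_\alpha$, the operator $\nabla_\alpha^9$ is a sum of products of total weight nine, where $X$ has weight one and $\dot X$ has weight two. Each such product has at least five factors.
\end{proof}

By Lemma \ref{nilpotent} and \eqref{eq:J}, the $P_\alpha$-linear map
\[
J_\alpha\to P_\alpha\otimes M_\alpha,\qquad e_w^{(i)}\mapsto\nabla_\alpha^i\big(1\otimes w(\xi_\alpha)\omega\big),
\]
intertwines $D_\alpha$ with $\nabla_\alpha$. Let $M=M_1\otimes_\Lambda M_2$. The $\xi_{1j}$ act on the first factor of $M$ and the $\xi_{2j}$ on the second, so the two families commute. Tensoring the two maps above gives a $P$-linear map
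\[
\mu:J\to P\otimes M\qquad\text{with}\qquad\mu D_\alpha=\nabla_\alpha\mu\quad(\alpha=1,2).
\]
Put $c=\omega_0\otimes\omega_0\in M$. It is killed by every $\xi_{\alpha j}$, and it is nonzero because $\Lambda\ne0$. By \eqref{eq:U} and $\Lambda$-linearity, for $f\in\kk\langle a_1,\dots,a_s\rangle$ we have
\begin{equation}\label{eq:f}
f\big(U_1(\xi_1),\dots,U_s(\xi_1)\big)\,\omega=\omega f\quad\text{in }M_1.
\end{equation}
Since $\omega a_i\otimes\omega=\omega\otimes a_i\omega$, it follows that
\begin{equation}\label{eq:solution}
\mu\big(x(U_0,U_0)\big)=1\otimes c,\qquad\mu(p_k^\delta)=0\quad(k\ge1).
\end{equation}

Let $\mathfrak f_\alpha$ be the free Lie algebra on symbols $\xi_{\alpha j}$, acting on $M$ by the operators of the same name. Form the Lie algebra
\[
\mathfrak g=(\mathfrak f_1\times\mathfrak f_2)\ltimes M,
\]
in which $M$ is an abelian ideal and $c$ is central. Put $T_\delta=U(\mathfrak g)/(c-\delta)$. Then $T_0=U(\mathfrak g/\kk c)$ is a Hopf algebra, and $T_1$ is a twisted enveloping algebra in the sense of Sridharan \cite{Sridharan}. Let $C_\delta\subseteq T_\delta$ be the commutative subalgebra generated by the image of $M$.

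\begin{lemma}\label{rho}
For $\delta=0,1$, there is a graded algebra map $\rho_\delta:A(\delta)\to A(0)\otimes T_\delta$ such that
\[
h_0\mapsto h_0\otimes1,\qquad
h_\alpha\mapsto h_\alpha\otimes1+\sum_jz_{\alpha j}\otimes\xi_{\alpha j}\quad(\alpha=1,2),
\]
\[
f\mapsto f\otimes1+(y\otimes1)\mu(f),\qquad
\dot f\mapsto\dot f\otimes1+(\dot y\otimes1)\mu(f)\qquad(f\in J),
\]
and $f\mapsto f\otimes1$ for every other variable $f$ of $R$.
\end{lemma}

\begin{proof}
The formulas define a graded $P$-algebra map $\phi:R\to R\otimes C_\delta$. The proposed images of $h_0,h_1,h_2$ commute, because $D_\alpha Z_\beta=0$ for $\beta\in\{1,2\}\setminus\{\alpha\}$ and $[\mathfrak f_1,\mathfrak f_2]=0$. Taking commutators with these images gives derivations $\nabla_0,\nabla_1,\nabla_2$ of $R\otimes C_\delta$. Here $\nabla_0=D_0\otimes\id$, and $\nabla_1,\nabla_2$ are given by the formula of Lemma \ref{nilpotent}, using the derivations of $A(0)$. We must check that $\phi D_\alpha=\nabla_\alpha\phi$ on the variables of $R$.

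For $\alpha=0$ this is immediate. Since $D_0$ commutes with $D_1,D_2$, and $\nabla_0$ with $\nabla_1,\nabla_2$, it now suffices to treat $P$ and $N$ for $\alpha=1,2$. On $J$, the identity follows from $\mu D_\alpha=\nabla_\alpha\mu$ and $D_\alpha y=0$. The only other case that is not immediate is that of $D_1$ on $v_k^{(i)}$. By \eqref{eq:solution} and the relation $c=\delta$ in $T_\delta$, we have $\phi(p_k^\delta)=p_k^0\otimes1$ for all $k\geq0$. Therefore
\[
\phi\big(D_1v_k^{(i)}\big)=\nabla_2^i\,\phi(z_{2*}p_k^\delta)=D_2^i(z_{2*}p_k^0)\otimes1=\nabla_1\big(v_k^{(i)}\otimes1\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{twist}
The map $\rho_0$ is a coaction of $H=T_0$ on $A(0)$, and $A(1)\cong A(0)_\sigma$ as graded algebras for some right 2-cocycle $\sigma$ on $H$.
\end{proposition}

\begin{proof}
The coproduct of $U(\mathfrak g)$ induces algebra maps $\Delta_\delta:T_\delta\to H\otimes T_\delta$. For $e\in\mathcal B$, the element $\rho_\delta(e)-e\otimes1$ is a sum of terms $f\otimes g$, where $g$ comes from $\mathfrak g$ and $f$ is $y$ or some $z_{\alpha j}$. These $f$ satisfy $\rho_0(f)=f\otimes1$. Hence the identities
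\[
(\rho_0\otimes\id)\rho_\delta=(\id\otimes\Delta_\delta)\rho_\delta,\qquad(\id\otimes\varepsilon)\rho_0=\id
\]
hold in degree one, and therefore everywhere. So $\rho_0$ is a coaction, and $\rho_1$ takes values in $A(0)\cotens_HT_1$.

Choose an ordered basis of a complement to $\kk c$ in $\mathfrak g$. As $c$ is nonzero and central, the Poincar\'e--Birkhoff--Witt theorem shows that the ordered monomials form a basis both of $H$ and of $T_1$. Use these bases to identify the two spaces. Then $\Delta_1$ becomes the coproduct of $H$.

Write $\star$ for the product of $T_1$, and put $\sigma(a,b)=\varepsilon(a\star b)$. Since $\Delta_1$ is multiplicative, $a\star b=\sum a_1b_1\sigma(a_2,b_2)$. The associativity and unit laws for $\star$ give the 2-cocycle identities. Also $\sigma$ is convolution invertible, because $\sigma(1,1)=1$ and the coalgebra $H\otimes H$ is connected.

With this identification, $\rho_0$ is an algebra isomorphism $A(0)_\sigma\to A(0)\cotens_HT_1$, with inverse $\id\otimes\varepsilon$. We obtain a graded algebra map
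\[
(\id\otimes\varepsilon)\rho_1:A(1)\to A(0)_\sigma.
\]
It fixes $y$ and the $z_{\alpha j}$, and it changes the other elements of $\mathcal B$ by linear combinations of these. So it is bijective in degree one, and hence surjective. The Hilbert series agree, so it is an isomorphism.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recovering the presentation from an equivalence}\label{sect:converse}

In this section $\Lambda$ is arbitrary. We fix $\delta\in\{0,1\}$ and a monoidal equivalence $F$ that carries $Q(0)$ to $Q(\delta)$. Both algebras have degree one part $V$, and $I(0)$ is matched with $I(\delta)$. We call a subspace of $V^{\otimes n}$ \emph{stable} if it is matched with itself. The purpose of the auxiliary variables is to produce the first stable subspaces.

\begin{lemma}\label{flag}
The subspaces $Z\oplus\kk h_1\oplus\kk h_2$, $Z\oplus\kk h_2$ and $Z$ are stable.
\end{lemma}

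\begin{proof}
Let $I$ be either $I(0)$ or $I(1)$, and put
\[
W_p=\bigcap_{i+j=p-2}V^{\otimes i}\otimes I\otimes V^{\otimes j}.
\]
By Lemma \ref{support}, it suffices to show that for $\alpha=0,1,2$ and $p=(\alpha+1)\kappa$,
\begin{equation}\label{eq:flag}
\supp(W_p)=Z\oplus\bigoplus_{\beta>\alpha}\kk h_\beta.
\end{equation}
The set $Y=Y_1\cup Y_2$ has $3\kappa$ elements, and by \eqref{eq:nonedges} exactly $\beta\kappa$ of them are adjacent to $h_\beta$. Elements of $Y$ occur in the basis of $I$ only through plain commutators.

Suppose that $e\in\mathcal B$ lies in the right side of \eqref{eq:flag}. Then $e$ is adjacent to at least $p-1$ elements of $Y$. The antisymmetrized tensor product of $e$ with $p-1$ of these lies in $W_p$, and its support contains $e$. This proves one inclusion.

For the other, recall that $W_p$ is dual to the degree $p$ part of $Q^!=\kk\langle V^*\rangle/(I^\perp)$. We use the basis of $V^*$ dual to $\mathcal B$. For $b\in Y$, the element $b^*\in Q^!$ has square zero and anticommutes with all generators. Moreover, $b^*h_\beta^*=0$ unless $b$ is adjacent to $h_\beta$.

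The generators dual to $\mathcal B\setminus Y$ satisfy the relations of the quadratic dual of the corresponding algebra $A^\flat$. The degree $i$ part of that dual is the degree $i$ part of $\Ext^i_{A^\flat}(\kk,\kk)$ \cite[Ch.~1, Proposition 3.1]{PP}, which vanishes for $i\ge\kappa$ by Proposition \ref{regular}. Consequently a nonzero monomial in $Q^!$ that involves $h_\beta^*$ has length at most $\beta\kappa+\kappa-1$. For $\beta\le\alpha$ this gives $Q^!_{p-1}h_\beta^*=0$, which means that $h_\beta^*$ vanishes on $\supp(W_p)$.
\end{proof}

\begin{lemma}\label{blocks}
The subspaces $V_1,V_2,Z_1$ and $Z_2$ are stable.
\end{lemma}

\begin{proof}
Again let $I$ be either $I(0)$ or $I(1)$. The neighbors of $h_0$ span $V'=V_1\oplus V_2$, so
\[
V'=\supp_{Z\oplus\kk h_1\oplus\kk h_2}(I).
\]
Each relation in \eqref{eq:rels} contains a word $h_\alpha\otimes f$, with $f\in Z_0$, that occurs in no other basis element of $I$. Hence $I'=I\cap(V'\otimes V')$ is spanned by the commutators of adjacent elements of $\mathcal B\cap V'$. From \eqref{eq:nonedges} we read off, in this order,
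\begin{align*}
V_2&=\supp_{Z\oplus\kk h_2}(I'),& Z_2&=V_2\cap Z,\\
V_1\oplus Z_2&=\supp\big(I'\cap(V'\otimes Z_2+Z_2\otimes V')\big),\\
V_1&=\supp_{V_1\oplus Z_2}(I'),& Z_1&=V_1\cap Z.
\end{align*}
Now apply Lemmas \ref{support} and \ref{flag}.
\end{proof}

Let $\theta:Q(\delta)\to Q(0)\otimes T$ be given by Lemma \ref{galois}, and write $\theta(e)=\sum_{f\in\mathcal B}f\otimes u_{fe}$ for $e\in V$. By Lemmas \ref{flag} and \ref{blocks}, we have $\theta(Z)\subseteq Z\otimes T$ and, for $\alpha=1,2$,
\[
\theta(h_\alpha)=h_\alpha\otimes g_\alpha+\sum_{i\in\Xi}z_{\alpha i}\otimes\eta_{\alpha i},\qquad
\theta(z_{\alpha j})=\sum_{i\in\Xi}z_{\alpha i}\otimes(\gamma_\alpha)_{ij}.
\]
The matrices of $\theta$ on $Z_\alpha$ and on $V_\alpha$ are invertible. So $\gamma_\alpha$ is an invertible matrix over $T$, and $g_\alpha$ is a unit.

The spaces $V_1$ and $V_2$ commute in $Q(0)$ and in $Q(\delta)$, and multiplication embeds $V_1\otimes V_2$ in $Q(0)_2$. Hence the coefficients above with $\alpha=1$ commute with those with $\alpha=2$. The same then holds for the entries of the inverse matrices. Define $\kk$-linear operators on $T$ by
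\[
\partial_{\alpha j}(\tau)=\sum_i(\gamma_\alpha^{-1})_{ji}\,[\eta_{\alpha i},\tau].
\]
Every $\partial_{1j}$ commutes with every $\partial_{2j'}$. Finally, define
\[
\psi:Z\to T,\quad\psi(e)=u_{ye},\qquad\text{and}\qquad\tau_0=\psi\big(x(1,1)\big).
\]

\begin{lemma}\label{system}
The following hold:
\begin{enumerate}
\item $\psi(x(w,w'))=w(\partial_1)\,w'(\partial_2)\,\tau_0$ for all $w,w'\in\Omega$;
\item $\psi(p_k^\delta)=0$ for $0\le k\le s+t$;
\item $\psi(y)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e\in\mathcal B\cap Z$ and $\alpha=1,2$, we compute in $A(0)_2\otimes T$ that
\begin{equation}\label{eq:master}
[\theta(h_\alpha),\theta(e)]=\sum_{f\in\mathcal B\cap Z}\Big(fh_\alpha\otimes[g_\alpha,u_{fe}]+D_\alpha f\otimes g_\alpha u_{fe}+\sum_iz_{\alpha i}f\otimes[\eta_{\alpha i},u_{fe}]\Big).
\end{equation}
The derivations here are those of $A(0)$, so no $D_\alpha f$ involves $y$. Thus for $\beta=1,2$, the coefficient of the monomial $z_{\beta i}y$ in \eqref{eq:master} is $[\eta_{\alpha i},\psi(e)]$ if $\beta=\alpha$, and zero otherwise. On the other hand, for $e'\in Z$, the coefficient of $z_{\beta i}y$ in $\theta(z_{\beta j})\theta(e')$ is $(\gamma_\beta)_{ij}\psi(e')$.

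(1) Apply $\theta$ to the first relation in \eqref{eq:rels} and take the coefficient of $z_{1i}y$. This gives
\[
\big[\eta_{1i},\psi(x(w,w'))\big]=\sum_j(\gamma_1)_{ij}\,\psi\big(x(jw,w')\big).
\]
Hence $\psi(x(jw,w'))=\partial_{1j}\psi(x(w,w'))$. The second relation likewise gives $\psi(x(w,jw'))=\partial_{2j}\psi(x(w,w'))$. Now use induction on the lengths of the words.

(2) Apply $\theta$ to the third relation in \eqref{eq:rels} and take the coefficient of $z_{2i}y$. We get $(\gamma_2)_{i*}\psi(p_k^\delta)=0$ for all $i$. Since $\gamma_2$ is invertible, $\psi(p_k^\delta)=0$.

(3) Take $e=y$, so that \eqref{eq:master} vanishes for $\alpha=1,2$. If $f$ is not adjacent to $h_\alpha$, the coefficient of the variable $D_\alpha f$ gives $u_{fy}=0$. By \eqref{eq:nonedges}, this covers every $f\in\mathcal B\cap Z$ except $y$ and the $x(w,w')$ with $|w|,|w'|<\ell$. For $|w|<\ell$, the coefficient of $z_{1j}\,x(jw,w')$ gives
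\[
g_1u_{x(w,w'),y}+\big[\eta_{1j},u_{x(jw,w'),y}\big]=0.
\]
By descending induction on $|w|$, all $u_{x(w,w'),y}$ vanish. Therefore $\theta(y)=y\otimes\psi(y)$, and this is nonzero because $\theta$ is injective.
\end{proof}

Define a linear map
\[
\Psi:\kk\langle a_1,\dots,a_s\rangle\to T,\qquad\Psi(f)=f\big(U_1(\partial_1),\dots,U_s(\partial_1)\big)\,\tau_0.
\]

\begin{proposition}\label{recover}
The map $\Psi$ factors through $\Lambda$. If $\delta=1$, then $\Psi(1)\neq0$, and hence $\Lambda\ne0$.
\end{proposition}

\begin{proof}
By Lemma \ref{system}(1) and (2), we have $U_i(\partial_1)\tau_0=U_i(\partial_2)\tau_0$ for $1\le i\le s$, and $\Psi(r_k)=0$ for all $k$. Since the two families of operators commute,
\[
\Psi(a_if)=U_i(\partial_1)\Psi(f)\qquad\text{and}\qquad\Psi(fa_i)=U_i(\partial_2)\Psi(f).
\]
So $\ker\Psi$ is a two-sided ideal, and it contains the $r_k$. If $\delta=1$, then $\psi(p_0^1)=0$ says that
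\[
U_0(\partial_1)\,U_0(\partial_2)\,\tau_0=\psi(y).
\]
The right side is nonzero by Lemma \ref{system}(3). Hence $\Psi(1)=\tau_0\neq0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main} and consequences}\label{sect:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{regular}. In part (2), the implication (i)$\Rightarrow$(ii) is Proposition \ref{twist}, and (ii)$\Rightarrow$(iii) is \cite[Theorem C]{HNUVVW}. Suppose that (iii) holds. The equivalence carries $A(0)$ to $A(1)$, so it matches their quadratic relations. It therefore carries $Q(0)$ to $Q(1)$, and Proposition \ref{recover} gives (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{undec}]
If the relations of $\Lambda$ have integer coefficients, then so do those of $A(0)$ and $A(1)$, and the construction is effective. By the Novikov--Boone theorem \cite[Ch.~12]{Rotman}, there is a finitely presented group $G$ with unsolvable word problem. For a word $g$ in its generators, let $\Lambda_g$ be obtained from $\kk G$ by freely adjoining $\iota,\pi$ and imposing
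\[
\pi(g-1)\iota=1.
\]
If $g=1$ in $G$, then $\Lambda_g=0$. Otherwise $g-1$ has infinite rank on a countably infinite direct sum of copies of $\kk G$. Operators $\iota,\pi$ satisfying the relation then exist on that space, so $\Lambda_g\ne0$. The first assertion now follows from Theorem \ref{main}.

Assume that $\operatorname{char}\kk=0$. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Matiyasevich}, there is an integer polynomial $f$ such that
\[
\mathcal S=\{n\in\mathbb Z:f(n,\nu)=0\text{ for some }\nu\in\mathbb Z^q\}.
\]
Let $\Lambda_\lambda$ have generators $\iota,\pi,\chi$ and $g_i^{\pm1},t_i$ for $1\le i\le q$. Besides $g_ig_i^{-1}=g_i^{-1}g_i=1$, impose the relations
\[
t_ig_i=g_i(t_i+1),\quad t_jg_i=g_it_j\ (j\ne i),\quad t_it_j=t_jt_i,\quad t_i\iota=0,\quad\pi\iota=1,\quad\chi f(\lambda,t_1,\dots,t_q)=1.
\]
For $g^\nu=g_1^{\nu_1}\cdots g_q^{\nu_q}$ we have $t_ig^\nu\iota=\nu_ig^\nu\iota$, and so $g^\nu\iota=f(\lambda,\nu)\chi g^\nu\iota$. If $f(\lambda,\nu)=0$ for some $\nu$, then $\iota=0$, and hence $\Lambda_\lambda=0$.

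Otherwise $\Lambda_\lambda$ acts on $X=\bigoplus_{\nu\in\mathbb Z^q}X_\nu$, where each $X_\nu$ is a copy of one space of countably infinite dimension. Here the $g_i$ shift the index, and $t_i$ and $\chi$ act on $X_\nu$ by $\nu_i$ and $f(\lambda,\nu)^{-1}$. The operator $\iota$ is an isomorphism $X\to X_0$, and $\pi$ is a left inverse of it. Thus $\Lambda_n\neq0$ if and only if $n\notin\mathcal S$.

The numbers $s$, $t$ and $\ell$ can be chosen independently of $\lambda$. Then $\lambda$ enters the construction only through the coefficients in \eqref{eq:p}, and it does so polynomially. We take for $A_\lambda$ and $B_\lambda$ the two algebras attached to $\Lambda_\lambda$.
\end{proof}

The arguments of Section \ref{sect:converse} use only quadratic relations, so they apply to other classes of algebras. We need one preliminary fact.

\begin{lemma}\label{Qkoszul}
The algebra $Q(\delta)$ is Koszul of finite global dimension.
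\end{lemma}

\begin{proof}
Write $Q=Q(\delta)$ and $I=I(\delta)$, and filter $Q$ by the number of factors $h_\alpha$. The quadratic part of $\operatorname{gr}Q$ is the algebra $Q_\Gamma$ whose relations are the commutators of the edges of $\Gamma$. This algebra is Koszul \cite{Froberg}, and the degree three part of its dual has a basis indexed by the triangles of $\Gamma$. By \cite[Ch.~4, Theorem 7.1]{PP}, $Q$ is Koszul provided that the surjection $Q_\Gamma\to\operatorname{gr}Q$ is bijective in degree three. By counting dimensions, it is enough to find linearly independent elements of
\[
\ker\big((V\otimes I)\oplus(I\otimes V)\to V^{\otimes3}\big),
\]
one for each triangle.

For a triangle, form the cyclic sum of the commutators of each vertex with the relation of the opposite edge. By the Jacobi identity, only the correction terms in \eqref{eq:rels} survive in $V^{\otimes3}$. It suffices to express what survives through terms of $V\otimes I$ and $I\otimes V$ of lower filtration, since the resulting kernel elements then have independent leading terms.

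Correction terms occur for two kinds of triangles. For $\{h_\alpha,e,f\}$ with $e,f\in Z$, the surviving element lies in the kernel of $Z^{\otimes3}\to\Sym^3Z$, as required. For $\{h_1,h_2,x(w,w')\}$ we have $|w|,|w'|<\ell$, and the surviving element is, up to sign,
\[
\Big[h_1,\sum_jz_{2j}\,x(w,jw')\Big]-\Big[h_2,\sum_iz_{1i}\,x(iw,w')\Big].
\]
Using relations with a single factor $h_\alpha$, this reduces to $\sum_{i,j}[z_{2j},z_{1i}]\,x(iw,jw')$, which lies in $I\otimes V$ and has filtration zero. So $Q$ is Koszul.

The proof of Lemma \ref{flag} shows that $Q^!$ vanishes in degrees at least $4\kappa$. Hence $Q$ has finite global dimension.
\end{proof}

\begin{thm}\label{koszul}
Theorem \ref{main}(2) remains true for an explicit pair of algebras in each of the following classes:
\begin{enumerate}
\item Koszul algebras of finite global dimension;
\item finite-dimensional Koszul algebras;
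\item $m$-homogeneous algebras, for any given $m\ge2$.
\end{enumerate}
Over any field, quantum-symmetric equivalence and the existence of a 2-cocycle twist are therefore undecidable in each of these classes.
\end{thm}

\begin{proof}
We use the following algebras $B(\delta)$:
\[
(1)\ \ Q(\delta),\qquad(2)\ \ (Q(\delta)^!)^{\rm op},\qquad(3)\ \ \kk\langle V\rangle/(I_m(\delta)),
\]
where $I_m(\delta)=\ker(V^{\otimes m}\to A(\delta)_m)$. The first two lie in the stated classes by Lemma \ref{Qkoszul}.

The order-reversing identification $V^*\otimes V^*\cong(V\otimes V)^*$ is colinear, and monoidal equivalences preserve duals. So an equivalence that carries a quadratic algebra $Q$ to $Q'$ also carries $(Q^!)^{\rm op}$ to $((Q')^!)^{\rm op}$. Thus in all three cases, an equivalence carrying $A(0)$ to $A(1)$ carries $B(0)$ to $B(1)$. If $\Lambda\neq0$, Proposition \ref{twist} therefore gives $B(1)\cong B(0)_\sigma$, and a twist is a quantum-symmetric equivalence.

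Conversely, suppose that $F$ carries $B(0)$ to $B(1)$. By Proposition \ref{recover}, it suffices to show that $F$ carries $Q(0)$ to $Q(1)$. In case (1) there is nothing to prove. In case (2) it holds because $Q\mapsto(Q^!)^{\rm op}$ is an involution. In case (3), put $X=V^{\otimes(m-2)}$. As $A(\delta)$ is a domain, $I(\delta)$ is the largest subspace $L\subseteq V^{\otimes2}$ with $L\otimes X\subseteq I_m(\delta)$. It is a subcomodule, being the kernel of
\[
V^{\otimes2}\to V^{\otimes2}\otimes X\otimes X^*\to B(\delta)_m\otimes X^*.
\]
Hence it is the largest such subcomodule, and so $I(0)$ and $I(1)$ are matched.
\end{proof}

\begin{Cor}\label{word}
Over any field, there is a noetherian AS-regular domain $A$, generated in degree one, for which $\uaut^r(A)$ has an unsolvable word problem. That is, if $u$ is the matrix of the universal coaction on $A_1$, then no algorithm decides whether a polynomial with integer coefficients in the entries of $u$ and $u^{-1}$ is zero.
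\end{Cor}

\begin{proof}
Let $G$ be a finitely presented group with unsolvable word problem. Take $\Lambda=\kk G$, where the $a_i$ are the generators of $G$ and their inverses, and put $A=A(0)$. Apply Section \ref{sect:converse} with $\delta=0$, $F=\id$ and $T=\uaut^r(A)$, so that $\theta$ is the universal coaction in degree one. Then $\gamma_1^{-1}$ is a block of $u^{-1}$. So for a word $g$ in the $a_i$, the element $\Psi(g-1)$ is an explicit polynomial in the entries of $u$ and $u^{-1}$. If $g=1$ in $G$, it vanishes by Proposition \ref{recover}.

The coaction $\rho_0$ gives a Hopf algebra map $T\to U(\mathfrak g/\kk c)$. This map sends $\gamma_1$ to the identity matrix, $\eta_{1j}$ to $\xi_{1j}$, and $\tau_0$ to $\omega\otimes\omega$. By \eqref{eq:f}, it sends $\Psi(g-1)$ to the class of $\omega(g-1)\otimes\omega$ in $M/\kk c$. This class is nonzero if $g\ne1$ in $G$.
\end{proof}

By \cite{HNVVW1}, graded Morita equivalent $m$-homogeneous algebras are quantum-symmetrically equivalent. Together with Theorem \ref{koszul}, the next observation shows how far apart the two relations are.

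\begin{proposition}\label{morita}
Let $\kk$ be the algebraic closure of a prime field. Graded Morita equivalence is decidable for finitely presented connected graded $\kk$-algebras generated in degree one.
\end{proposition}

\begin{proof}
We may assume that $A$ and $B$ differ from $\kk$ and have relations of degree at most $m$, where $m\geq 2$. By \cite[Theorem 1.2]{Zhang}, they are graded Morita equivalent if and only if $B$ is isomorphic to a Zhang twist of $A$. By \cite[Proposition 2.8]{Zhang}, this holds if and only if there is a sequence $(g_i)_{i\in\mathbb Z}$ of isomorphisms $A_1\to B_1$ in which every $m$ consecutive terms form an element of the following set $C$. A tuple $(g_1,\dots,g_m)$ lies in $C$ if, for each $n\le m$, the map $g_1\otimes\cdots\otimes g_n$ sends the degree $n$ relations of $A$ onto those of $B$. So we may assume that $A_1=B_1$, and then $C$ is empty or a coset of a closed subgroup of ${\rm GL}(A_1)^m$.

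Let $C_n^+\subseteq C$ consist of the tuples that can be continued $n$ steps to the right, with every $m$ consecutive terms in $C$. This set is empty or a projection of a coset of an algebraic group, so it is closed. Hence the descending chain $(C_n^+)$ stabilizes. Since $C_n^+$ determines $C_{n+1}^+$, it does so at its first repetition. Its limit $C^+$ can therefore be computed by quantifier elimination. Define $C^-$ in the same way, using continuations to the left. The required sequence exists if and only if $C^+\cap C^-\neq\varnothing$.
\end{proof}

Our reduction varies both algebras, and the global dimension that it produces is large. It also uses the requirement that the equivalence send one algebra to the other. The following questions are therefore not settled here.

\begin{ques}
Is there a single noetherian AS-regular algebra for which membership in its class is undecidable among noetherian AS-regular algebras? What is the least global dimension in which Corollary \ref{undec} holds? Is weak quantum-symmetric equivalence, in the sense of \cite[Definition A]{HNUVVW}, undecidable for these algebras as well?
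\end{ques}

\end{document}
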